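# The exact fidelity limit of quantum feedback control, with applications to Dicke state preparation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known general bounds on the fidelity that continuous monitoring and feedback can sustain against decoherence have not been shown to be attainable. We determine the optimum exactly, for every finite-dimensional Lindblad equation and every pure target, when the control Hamiltonian has bounded variance in the target. The finite-time optimum solves a scalar differential equation, and its steady-state value is given by a one-parameter formula. An adaptive homodyne protocol approaches it by cancelling the measurement noise in the fidelity. This result replaces the quantum-speed-limit bound of O'Connor, Ma and Genoni, and gives the leading-order optimum for controls of bounded norm. We then consider $N$ atoms under collective damping. We show that the Dicke bound of those authors is exact when level shifts are available, and locate a sharp threshold for the fully excited state. For collective rotations alone we prove a new bound: the fidelity with the central Dicke state vanishes as a power of $N$, in a regime where the earlier rigorous bounds tend to positive constants.

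## I. Introduction

Measurement-based feedback protects a quantum state by recovering information that has leaked to the environment and acting on it in real time [1]. With controls of finite strength the protection is usually imperfect. A designer therefore needs to know how much of the remaining error is unavoidable.

Impossibility results were obtained by Qi, Pan and Guo [2], and a general fidelity bound by Kobayashi and Yamamoto [3]. O'Connor, Ma and Genoni [4] sharpened the latter to a bound $\mathscr B_{\rm QSL}$, based on the quantum speed limit, and derived a stronger bound $\mathscr B_{\rm D}$ for Dicke states. To our knowledge these remain the best bounds that hold for every monitoring scheme. For a fixed scheme, sum-of-squares methods give numerical certificates [5], and an ensemble-preparation problem under Pauli monitoring has recently been solved exactly [6]. The monitoring itself has been optimized for linear Gaussian systems [7].

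Here we ask: *what is the fidelity limit when both the measurement and the Hamiltonian are chosen optimally?* Under the general constraint of Ref. [4] we answer this completely, at every time and in the steady state. Two steps in the derivation of $\mathscr B_{\rm QSL}$ can lose accuracy: two terms are maximized separately, and Jensen's inequality is applied to a fluctuating fidelity. We remove the first loss by a joint maximization and the second by an adaptive choice of homodyne phases.

Making a conditional quantity evolve deterministically is an established idea. It appears in rapid purification [8], in noise-cancelling feedback [9], and in unravellings whose phases minimize the variance growth of an observable [10]. Our contribution is to show that it yields the global optimum of the control problem.

For Dicke states we find that the answer depends strongly on the available Hamiltonians. With level shifts, the optimum is exactly $\mathscr B_{\rm D}$. Without them, it is smaller than $\mathscr B_{\rm D}$ by a factor that can diverge with the atom number.

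Section II derives the exact limit and a protocol that approaches it. Section III treats Dicke states with level shifts, and Sec. IV treats collective rotations alone. Section V concludes. Technical proofs are in the appendices.

## II. The maximum average fidelity of feedback control

### A. Setting: adaptive monitoring and feedback

We consider a finite-dimensional system with generator

$$
\frac{d\rho}{dt}=-i[H,\rho]+\sum_j\mathcal D[c_j]\rho,\qquad H=H_0+H_u(t), \tag{1}
$$

where $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The outputs may be mixed, displaced, and detected by homodyning or photon counting. The detector settings and $H_u$ may depend on the whole past record.

We describe all these protocols by the linear stochastic Schrödinger equation [1,11]

$$
d\varphi=\Big[-iH-\tfrac12\sum_j\big(c_j^\dagger c_j+2\alpha_j^*c_j+|\alpha_j|^2\big)\Big]\varphi\,dt+\sum_j(c_j+\alpha_j)\varphi\,dZ_j . \tag{2}
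$$

Under a reference measure, with expectation $\mathbb E_0$, the $Z_j$ are martingales with conditional covariance $\mathbb E_0[dZ_i\,dZ_j^*\mid\text{past}]=\delta_{ij}dt$. The coefficients are predictable and bounded on finite intervals. Physical probabilities, with expectation $\mathbb E$, carry the weight $\|\varphi\|^2$.

Homodyning corresponds to $\alpha_j=0$ and $dZ_j=e^{i\theta_j}dy_j$. Direct counting corresponds to $\alpha_j=-1$ and $dZ_j=dN_j-dt$. Channels with $c_j=0$ represent extra vacuum ports. Inefficient detection and mixed initial states are included, because they amount to hiding part of the record or of the initial vector from the controller.

Suppose a second system, with operators $H'$ and $c_j'$, is driven by the same $Z_j$ and $\alpha_j$. In Itô's formula the $\alpha_j$ cancel, leaving

$$
\frac{d}{dt}\mathbb E_0\langle\varphi'|\varphi\rangle=\mathbb E_0\Big\langle\varphi'\Big|\,i(H'-H)+\sum_j\big(c_j'^\dagger c_j-\tfrac12c_j^\dagger c_j-\tfrac12c_j'^\dagger c_j'\big)\Big|\varphi\Big\rangle . \tag{3}
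$$

Let $\psi$ be the target, $P=|\psi\rangle\langle\psi|$ and $Q=1-P$. We write $\mathcal F$ for the fidelity of the normalized conditional state and $\overline{\mathcal F}=\mathbb E\mathcal F=\mathbb E_0\|P\varphi\|^2$ for its average. To avoid assuming that a stationary state exists, we define

$$
\overline{\mathcal F}_{ss}=\limsup_{T\to\infty}\frac1T\int_0^T\overline{\mathcal F}(t)\,dt .
$$

The control is limited through its standard deviation in the target,

$$
\|QH_u(t)\psi\|\le\Delta E,\qquad \Delta E>0 . \tag{4}
$$

Setting $H_0=0$ recovers the constraint of Ref. [4]. Hamiltonians that commute with $P$ are unrestricted by Eq. (4), and we treat the unitaries they generate as instantaneous pulses. Giving each pulse a duration $\tau$ changes the averaged evolution by $O(\tau)$ per pulse, so this does not affect any supremum below.

### B. The largest rate of change of the fidelity

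The uncontrolled dynamics enters through the Hermitian operator

$$
W=i[H_0,P]+\sum_j\big(c_j^\dagger Pc_j-\tfrac12\{c_j^\dagger c_j,P\}\big).
$$

Its blocks, with expectation values taken in $\psi$, are

$$
\begin{aligned}
v&=-\langle\psi|W|\psi\rangle=\sum_j\big(\langle c_j^\dagger c_j\rangle-|\langle c_j\rangle|^2\big),\\
b&=QW\psi=Q\Big[iH_0+\sum_j\big(\langle c_j\rangle c_j^\dagger-\tfrac12c_j^\dagger c_j\big)\Big]\psi,\\
A&=QWQ=\sum_jQc_j^\dagger Pc_jQ\ \ge 0 .
\end{aligned} \tag{5}
$$

For $H_0=0$, the quantities $(\Delta\hat{\mathbf c})^2$, $\mathcal A^*$ and $\mathcal B^*$ of Ref. [4] are $v$, $\|A\|$ and $2\|b\|$.

Up to a phase, a pure state of fidelity $f$ is $\sqrt f\,\psi+\sqrt{1-f}\,\chi$, with $\chi$ a unit vector orthogonal to $\psi$. The largest expectation of $W$ at this fidelity is

$$
w(f)=-vf+\max_\chi\Big[2\sqrt{f(1-f)}\,{\rm Re}\langle\chi|b\rangle+(1-f)\langle\chi|A|\chi\rangle\Big]. \tag{6}
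$$

This function is continuous. It is also concave, since its graph is the upper boundary of the numerical range of $P+iW$, which is convex by the Toeplitz–Hausdorff theorem.

Itô's formula gives $d\overline{\mathcal F}/dt=\mathbb E_0\langle\varphi|W+i[H_u,P]|\varphi\rangle$. By Eq. (4), the commutator contributes at most $2\Delta E\sqrt{f(1-f)}$ in a normalized state of fidelity $f$. Jensen's inequality then yields

$$
\frac{d\overline{\mathcal F}}{dt}\le g(\overline{\mathcal F}),\qquad g(f)\equiv w(f)+2\Delta E\sqrt{f(1-f)} . \tag{7}
$$

The maximization in Eq. (6) is a trust-region problem and has a one-dimensional dual [12], which we derive directly. Being concave, $w$ is the infimum of its affine majorants. The function $\mu f+\lambda(1-f)$ is such a majorant exactly when $W\le\mu P+\lambda Q$. This forces $\lambda\ge\|A\|$, and the infimum is unchanged if we require $\lambda>\|A\|$. By a Schur complement, the condition is then $\mu\ge\beta(\lambda)-v$, where

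$$
\beta(\lambda)=\langle b|(\lambda-A)^{-1}|b\rangle .
$$

In terms of $r=\sqrt{(1-f)/f}$ we obtain

$$
\frac{g(f)}{f}=\inf_{\lambda>\|A\|}\big[\lambda r^2+\beta(\lambda)\big]+2\Delta E\,r-v . \tag{8}
$$

The right-hand side increases strictly with $r$, from $-v$ to infinity. Hence $g$ has exactly one zero $\mathscr B_*$ in $(0,1]$, and is positive below it and negative above it. Solving the quadratic inequality for each $\lambda$, with $D_\lambda=\max\{v-\beta(\lambda),0\}$, gives

$$
\boxed{\ \mathscr B_*=\frac1{1+r_*^2},\qquad r_*=\sup_{\lambda>\|A\|}\frac{D_\lambda}{\Delta E+\sqrt{(\Delta E)^2+\lambda D_\lambda}}\ } \tag{9}
$$

Let $f(t)$ solve $\dot f=g(f)$ with $f(0)=\overline{\mathcal F}(0)$. If $\overline{\mathcal F}(0)=0$, we take the limit of solutions with $f(0)\downarrow0$. By concavity, the slope of the chord between $x$ and $y>0$ is at most that between $0$ and $y$, so

$$
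(x-y)\big[g(x)-g(y)\big]\le\frac{2\max|g|}{y}\,(x-y)^2 . \tag{10}
$$

A solution with $f(0)>0$ moves monotonically to $\mathscr B_*$, so it stays away from zero. Equation (10) and Grönwall's lemma show that it is unique and that every protocol obeys

$$
\overline{\mathcal F}(t)\le f(t),\qquad \overline{\mathcal F}_{ss}\le\mathscr B_* . \tag{11}
$$

### C. Reaching the limit with adaptive homodyne detection

The following protocol uses efficient detectors and updates its settings at intervals $\delta$. At each update, write the conditional state as $\sqrt{\mathcal F}\,\psi+\sqrt{1-\mathcal F}\,\chi$.

1. Apply a pulse that fixes $\psi$ and maps $\chi$ to a maximizer in Eq. (6). Call the new orthogonal vector $\chi$, and the new normalized state $\varphi$.
2. Until the next update, apply
$$
H_u=i\Delta E\big(|\psi\rangle\langle\chi|-|\chi\rangle\langle\psi|\big). \tag{12}
$$
3. During the same interval, homodyne each operator $e^{i\theta_j}c_j$, with a phase that satisfies
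$$
{\rm Re}\big[e^{i\theta_j}\langle\varphi|(P-\mathcal F)c_j|\varphi\rangle\big]=0 . \tag{13}
$$

Steps 1 and 2 make the drift of $\mathcal F$ equal to $g(\mathcal F)$. They follow the strategy suggested in Ref. [4], with the joint maximizer inserted.

Step 3 closes the gap left by Jensen's inequality. The left-hand side of Eq. (13) is half the coefficient of the $j$th Wiener increment in $d\mathcal F$, and a phase that cancels it always exists. The state continues to diffuse, but only along a surface of constant fidelity.

Appendix A controls the errors between updates and proves our main result. *For every pure initial state and every time $t$, the suprema over all protocols obeying Eq. (4) are*

$$
\sup\overline{\mathcal F}(t)=f(t),\qquad \sup\overline{\mathcal F}_{ss}=\mathscr B_* . \tag{14}
$$

No smaller bound can therefore hold under the same assumptions.

### D. Comparison with the speed-limit bound

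Maximizing the two terms of Eq. (6) separately gives $\mathscr B_{\rm QSL}=1/(1+r_Q^2)$, where $r_Q\ge0$ solves

$$
\|A\|r_Q^2+2(\|b\|+\Delta E)\,r_Q=v . \tag{15}
$$

Thus $\mathscr B_*\le\mathscr B_{\rm QSL}$. For $v>0$ both values lie in $(0,1)$, and they agree exactly when the two terms have a common maximizer, that is, when $Ab=\|A\|b$. In every other case $\mathscr B_{\rm QSL}$ is unattainable.

The size of the gap can also be determined. Since $\beta(\lambda)\ge\|b\|^2/\lambda$, every $\lambda>\|A\|$ satisfies

$$
2\lambda r_Q^2+\beta(\lambda)\ge\|A\|r_Q^2+2\|b\|r_Q .
$$

Equation (8) is therefore nonnegative at $r=\sqrt2\,r_Q$, and the optimal odds of error obey

$$
r_Q^2\le r_*^2\le2r_Q^2 . \tag{16}
$$

The factor 2 is sharp. On three levels $\psi,|1\rangle,|2\rangle$, take $H_0=0$ and

$$
c_1=\sqrt3\,|\psi\rangle\langle1|,\qquad c_2=|2\rangle\big(\sqrt3\langle\psi|+2\langle2|\big).
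$$

Then $v=3$, $A=3|1\rangle\langle1|$ and $b=-\sqrt3\,|2\rangle$. As $\Delta E\to0$ we find $r_Q^2\to1/3$ and $r_*^2\to2/3$, so $\mathscr B_{\rm QSL}\to3/4$ while $\mathscr B_*\to3/5$.

### E. Controls of bounded norm

Step 1 needs strong pulses, which Eq. (4) permits but an experiment may not. Consider instead the stricter constraint $\|H_u\|\le\Delta E$, and omit step 1. The Hamiltonian (12) has norm $\Delta E$. Because $A\ge0$, the drift at each update is at least

$$
g_-(\mathcal F)=-v\mathcal F+2(\Delta E-\|b\|)\sqrt{\mathcal F(1-\mathcal F)} .
$$

For $\Delta E>\|b\|$ this function is concave, and Appendix A applies to it unchanged. From any pure initial state, the norm-constrained optimum $\mathcal F_{\rm norm}$ therefore satisfies

$$
\Big[1+\frac{v^2}{4(\Delta E-\|b\|)^2}\Big]^{-1}\le\mathcal F_{\rm norm}\le\mathscr B_* . \tag{17}
$$

The two sides coincide when $A=0$ and $b=0$. In general, Eqs. (15) and (17) give

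$$
1-\mathcal F_{\rm norm}=\frac{v^2}{4(\Delta E)^2}\Big[1+O\Big(\frac1{\Delta E}\Big)\Big]. \tag{18}
$$

Unbounded pulses thus bring no advantage at leading order in the strong-control limit.

## III. Applying the limit to Dicke state preparation

We now take $N$ two-level atoms in the symmetric sector $l=N/2$, with $J_z$ eigenstates $|m\rangle$ and target $\psi=|m_T\rangle$. The jump operators are $\sqrt\gamma J_-$ and $\sqrt\kappa J_z$, and $H_0=0$. We write

$$
J_-|m+1\rangle=h_m|m\rangle,\qquad h_m^2=(l-m)(l+m+1).
$$

Equation (5) gives $b=0$ for every $m_T$. The values of $\mathscr B_{\rm QSL}$ computed in Ref. [4] for Dicke states are therefore the exact optima under Eq. (4).

Attaining them uses Hamiltonians that couple distant levels. A collective drive supplies only

$$
H_{OP}=u(t)\big[\cos\theta(t)\,J_x+\sin\theta(t)\,J_y\big],\qquad|u(t)|\le\tilde u . \tag{19}
$$

For this drive, supplemented by arbitrary Hamiltonians diagonal in $m$, Ref. [4] derived

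$$
\overline{\mathcal F}_{ss}\le\mathscr B_{\rm D}=\Big[1+\sum_{m=-l}^{m_T-1}\prod_{k=m}^{m_T-1}\Big(\frac{\gamma h_k}{\tilde u}\Big)^2\Big]^{-1}. \tag{20}
$$

The argument also applies to time averages. With $a_m$ the mean populations, the total population above level $m$ grows at a rate of at most $\tilde uh_m\sqrt{a_ma_{m+1}}-\gamma h_m^2a_{m+1}$. By Cauchy–Schwarz, long-time averages then obey $a_m\ge(\gamma h_m/\tilde u)^2a_{m+1}$, and normalization gives Eq. (20).

### A. The Dicke bound is exact when levels can be shifted

Homodyning an operator $c$ and applying the Hamiltonian $F\,dy/dt$ replaces $c$ by $c-iF$ and adds $(c^\dagger F+Fc)/2$ to $H$ [13]. Put $q=\tilde u/\gamma$. We use two such loops, both with diagonal $F$:

- For $c=i\sqrt\gamma J_-$ we take $F=\sqrt\gamma\,qQ$. This shifts the target level relative to all others.
- For $c=i\sqrt\kappa J_z$ we take $F=\sqrt\kappa J_z$. This cancels the dephasing, as in Ref. [14].

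We add the constant drive $-\tilde uJ_y$ and a detuning $\Lambda\Pi$, where $\Pi$ projects onto $m>m_T$. The first loop contributes $\tilde uJ_y+H_r$ to the Hamiltonian, with $H_r=\frac{i\tilde u}2(J_+P-PJ_-)$. The averaged dynamics is therefore

$$
\frac{d\rho}{dt}=-i[H_r+\Lambda\Pi,\rho]+\gamma\,\mathcal D[J_--qQ]\rho . \tag{21}
$$

The jump operator annihilates the normalized state

$$
\varphi_{\rm D}=\sqrt{\mathscr B_{\rm D}}\sum_{m\le m_T}\Big(\prod_{k=m}^{m_T-1}\frac{h_k}{q}\Big)|m\rangle , \tag{22}
$$

whose fidelity is $\mathscr B_{\rm D}$.

For $m_T=l$, both $H_r$ and $\Pi$ vanish, and Appendix B shows that $\varphi_{\rm D}$ is the only stationary state. For $m_T<l$, it shows that all stationary states tend to $\varphi_{\rm D}$ as $\Lambda\to\infty$. It also shows that sampled feedback suffices. We conclude that *with the drive (19) and diagonal Hamiltonians, $\sup\overline{\mathcal F}_{ss}=\mathscr B_{\rm D}$ for every Dicke target and every initial state.*

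### B. Large ensembles

Fix $G=N\gamma/\tilde u$. For the fully excited target, $\mathscr B_{\rm QSL}=1/(1+G^2/N)$ tends to one for every $G$. The optimum with drive and level shifts has a sharp threshold instead (Appendix C):

$$
\mathscr B_{\rm D}=\begin{cases}1-G^2/N+O(N^{-2}),&G<G_c,\\ e^{-\Theta(N)},&G>G_c,\end{cases}\qquad G_c=\frac1{\sqrt{y_c(1-y_c)}}\approx2.485 . \tag{23}
$$

Here $y_c\approx0.797$ is the positive root of $1-y=e^{-2y}$.

For the central state $m_T=0$, each factor in Eq. (20) is at most $G^2(N+2)/4N$, and tends to $G^2/4$ at fixed $k$. Dominated convergence gives $\mathscr B_{\rm D}\to1-G^2/4$ for $G<2$. At the value $G=0.8$ studied in Ref. [4], this limit is $0.84$. We show next that the drive alone cannot sustain any positive value as $N\to\infty$.

## IV. A tighter bound for collective rotations

### A. Bounding the fidelity by a return probability

Population balance cannot separate the two control classes, because level shifts saturate it. We use instead the probability of returning to the target.

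*Suppose that every admissible protocol started in $\psi$ has $\overline{\mathcal F}(t)\le p(t)$. Then, for any initial state and any $T>0$,*

$$
\overline{\mathcal F}_{ss}\le\frac2T\int_0^T\sqrt{p(t)}\,dt . \tag{24}
$$

The proof is an almost-orthogonality argument of a kind familiar in harmonic analysis [15]. Take any time window of length $T$, ending at $t_1$. Let $M_{t,s}$ be the propagator of Eq. (2). By Eq. (3), the conditional mean of $M_{t,s}^\dagger M_{t,s}$, given the past at time $s$, is the identity.

Consider the random vectors $\Psi=\varphi_{t_1}$ and $\Psi_s=M_{t_1,s}P\varphi_s$, with inner product $(\cdot,\cdot)=\mathbb E_0\langle\cdot|\cdot\rangle$. Then $(\Psi,\Psi)=1$ and $(\Psi,\Psi_s)=\overline{\mathcal F}(s)$. For $s\le s'$,

$$
|(\Psi_{s'},\Psi_s)|=\big|\mathbb E_0\langle P\varphi_{s'}|PM_{s',s}P\varphi_s\rangle\big|\le\sqrt{\overline{\mathcal F}(s')\,\overline{\mathcal F}(s)\,p(s'-s)} .
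$$

The inequality holds because $P\varphi_s$ is proportional to $\psi$, and the continuation of the protocol after time $s$ is itself admissible. Let $I$ be the integral of $\overline{\mathcal F}$ over the window. Then

$$
I^2\le\Big\|\int\Psi_s\,ds\Big\|^2\le\iint\frac{\overline{\mathcal F}(s)+\overline{\mathcal F}(s')}{2}\sqrt{p(|s-s'|)}\,ds\,ds'\le2I\int_0^T\sqrt{p}\,dt .
$$

Dividing by $IT$ and averaging over successive windows proves Eq. (24).

### B. The rotation bound

Let $m_T<l$ and $h=h_{m_T}$, and define

$$
K=\frac{\tilde u}{\gamma h},\qquad\varepsilon=\frac{1+|m_T|+\kappa/\gamma}{h^2},\qquad\xi=(1+K)^3\varepsilon .
$$

Measure time in units of $1/(\gamma h^2)$. Appendix D shows that, when the only control is Eq. (19), we may take

$$
\sqrt{p(t)}=C\big(t^{-1/8}+\xi^{1/2}t^{3/2}\big),\qquad t\ge1 . \tag{25}
$$

Here and in Appendix D, $C$ denotes absolute constants. The first term arises because emission shifts $m$ downwards, while a rotation can undo that shift only over a narrow range of azimuths. A Dicke state is spread over all azimuths.

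Use $p=1$ for $t<1$. If $\xi\le1$, choose $T=\xi^{-4/13}$ in Eq. (24), which makes both terms of order $\xi^{1/26}$. If $\xi>1$, the resulting bound is trivial. Thus *every monitoring scheme and every feedback law of the form (19) obey*

$$
\overline{\mathcal F}_{ss}\le C\left[\Big(1+\frac{\tilde u}{\gamma h}\Big)^3\,\frac{1+|m_T|+\kappa/\gamma}{h^2}\right]^{1/26}. \tag{26}
$$

For $m_T=0$ and fixed $G$, we have $K\le2/G$ and $\varepsilon\le4/N^2+4\kappa/(G\tilde uN)$. The fidelity therefore vanishes whenever $\kappa/\tilde u=o(N)$. It is $O(N^{-1/13})$ when $\kappa/\tilde u\propto1/N$, and $O(N^{-1/26})$ when $\kappa/\tilde u$ is fixed. The latter estimate also holds for all targets with $|m_T|/l$ bounded away from one.

The simulations in Ref. [4] show a nearly constant fidelity with the central state at $\kappa/\tilde u=2$. Equation (26) proves that this plateau must eventually decay, for every controller and every detector. The estimate is asymptotic and does not say at which $N$ the decay becomes visible.

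## V. Conclusions

We have found the exact fidelity limit of measurement-based feedback under a variance constraint, at finite times and in the steady state. Adaptive homodyne detection approaches it, and the same phase rule is optimal to leading order for controls of bounded norm.

For Dicke states, the population-balance bound is exact when level shifts are available. Without them, no monitoring scheme sustains a finite fidelity with the central state of a large ensemble at fixed $N\gamma/\tilde u$ and $\kappa/\tilde u$.

Our upper bounds hold at any detection efficiency, but our attainability results assume unit efficiency and fast feedback. We do not claim that the exponent in Eq. (26) is optimal. The bound $\mathscr B_{\rm DS}$, conjectured in Ref. [4] for one fixed monitoring scheme, is not settled here.

## Appendix A: Convergence of the adaptive protocol

We use two facts about the protocol: Eq. (13) holds at each update, and the drift there is at least $g(\mathcal F)$. The function $g$ need only be continuous and concave, positive on $(0,\mathscr B_*)$, zero at $\mathscr B_*$, and negative above it.

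*One step.* During a step, the normalized state $\rho_t$ obeys a diffusive stochastic master equation whose coefficients are bounded uniformly in the settings. Its fidelity satisfies

$$
d\mathcal F={\rm tr}\big[(W+i[H_u,P])\rho_t\big]dt+\sum_j\sigma_j(\rho_t)\,dw_j,\qquad\sigma_j(\rho)=2\,{\rm Re}\big[e^{i\theta_j}{\rm tr}\big((P-\mathcal F)c_j\rho\big)\big].
$$

Measure $t$ from the update and condition on the past. Boundedness gives $\|\mathbb E\rho_t-\rho_0\|\le C_1t$ and $\mathbb E\|\rho_t-\rho_0\|^2\le C_1t$. The drift is linear in $\rho_t$. Each $\sigma_j$ is Lipschitz and vanishes at $\rho_0$, so $\mathbb E\sigma_j^2=O(t)$. The fidelities $\mathcal F_n$ at times $n\delta$ therefore obey

$$
\mathbb E[\mathcal F_{n+1}-\mathcal F_n\mid\text{past}]\ge\delta g(\mathcal F_n)-C_2\delta^2,\qquad\mathbb E[(\mathcal F_{n+1}-\mathcal F_n)^2\mid\text{past}]\le C_2\delta^2 . \tag{A1}
$$

*Finite times.* Assume $\mathcal F_0>0$, fix $T$, and set $e_n=f(n\delta)-\mathcal F_n$. Since $\dot f$ is uniformly continuous on $[0,T]$, each increment of $f$ equals $\delta g(f)+o(\delta)$, uniformly in $n$. With $x_+=\max\{x,0\}$, we have

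$$
(e_{n+1})_+^2\le(e_n)_+^2+2(e_n)_+(e_{n+1}-e_n)+(e_{n+1}-e_n)^2 .
$$

Equations (A1) and (10) then give

$$
\mathbb E(e_{n+1})_+^2\le(1+2L\delta)\,\mathbb E(e_n)_+^2+o(\delta),\qquad L=\frac{2\max|g|}{\min\{\mathcal F_0,\mathscr B_*\}} .
$$

Iterating from $e_0=0$ shows that $\overline{\mathcal F}(t)\ge f(t)-o(1)$, uniformly on $[0,T]$, as $\delta\to0$.

A fixed protocol defines a quantum channel up to each time. Changing its input therefore changes $\overline{\mathcal F}(t)$ by at most the trace distance between the inputs. For $\mathcal F_0=0$, we run the protocol designed for a nearby pure state of positive fidelity and let the distance tend to zero. With Eq. (11), this proves the first part of Eq. (14).

*Long times.* Fix $\eta>0$. Choose finitely many pure states of positive fidelity such that every pure state is within trace distance $\eta$ of one of them. Choose $T$ so that, from each of these states, the average of $f$ over $[0,T]$ exceeds $\mathscr B_*-\eta$. Then choose $\delta$ so that each finite-time error is below $\eta$.

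Divide time into blocks of length $T$. In each block, run the protocol designed for the chosen state nearest to the current conditional state. Efficient detection keeps the conditional state pure, so this can be repeated indefinitely. Every block has mean fidelity at least $\mathscr B_*-3\eta$, which proves the second part of Eq. (14).

## Appendix B: Stationary states of the Dicke protocol

We use the dark-state method of Refs. [16,17]. Let $\rho$ be a limit point of stationary states of Eq. (21) as $\Lambda\to\infty$. For $m_T=l$, let it be any stationary state.

Dividing the stationarity equation by $\Lambda$ gives $[\Pi,\rho]=0$. Next, project that equation onto the blocks defined by $\Pi$ and $1-\Pi$. The detuning drops out exactly, and $H_r$ drops out in the limit because it only connects the two blocks. With $R=J_--qQ$, we obtain $\sum_{i=1}^3\mathcal D[R_i]\rho=0$, where

$$
R_1=(1-\Pi)R(1-\Pi),\qquad R_2=\Pi R\Pi,\qquad R_3=(1-\Pi)R\Pi=h_{m_T}|m_T\rangle\langle m_T+1| .
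$$

All three operators annihilate $\varphi_{\rm D}$. For $m_T=l$, only $R_1$ is present.

Let $\sigma$ be the compression of $\rho$ to $\varphi_{\rm D}^\perp$. The expectation of the stationarity equation in $\varphi_{\rm D}$ gives $\sum_i\langle\varphi_{\rm D}|R_i\sigma R_i^\dagger|\varphi_{\rm D}\rangle=0$. Hence each $R_i\sigma R_i^\dagger$ is supported in $\varphi_{\rm D}^\perp$, and compressing the equation gives $\sum_i\mathcal D[R_i]\sigma=0$.

Taking expectations in vectors of $\ker\sigma$ shows that the support $\mathcal S$ of $\sigma$ is invariant under each $R_i$. It is also invariant under $\Pi$. Suppose that $\mathcal S\ne0$. There are two cases.

- If $\Pi\mathcal S\ne0$, it contains an eigenvector of $R_2$. On the upper block, $R_2$ is a single Jordan block with eigenvector $|m_T+1\rangle$. Applying $R_3$ gives $|m_T\rangle\in\mathcal S$.
- Otherwise $\mathcal S$ lies in the lower block and contains an eigenvector of $R_1$. Up to scale, the only such eigenvectors are $|-l\rangle$ and $\varphi_{\rm D}$.

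None of these vectors is orthogonal to $\varphi_{\rm D}$, a contradiction. Thus $\sigma=0$ and $\rho=|\varphi_{\rm D}\rangle\langle\varphi_{\rm D}|$.

To implement the loops with sampled feedback, integrate each current over a time $\delta$ and then apply the diagonal pulse $e^{-iF\Delta y}$. The averaged step is $1+\delta\mathcal L+O(\delta^{3/2})$, where $\mathcal L$ is the generator in Eq. (21) [13]. From any initial state, the long-time average therefore satisfies $\mathcal L\rho=O(\delta^{1/2})$. Taking $\delta\to0$ and then $\Lambda\to\infty$ gives $\overline{\mathcal F}_{ss}\to\mathscr B_{\rm D}$.

## Appendix C: The threshold for the fully excited state

For $m_T=l$, we have $h_{l-i}^2=i(N+1-i)$, and Eq. (20) becomes

$$
\mathscr B_{\rm D}^{-1}=\sum_{k=0}^Ns_k,\qquad s_k=\Big(\frac GN\Big)^{2k}\frac{k!\,N!}{(N-k)!} .
$$

Stirling's formula gives $\ln s_k=N\Sigma(k/N)+O(\ln N)$, uniformly in $k$, where

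$$
\Sigma(y)=2y(\ln G-1)+y\ln y-(1-y)\ln(1-y) .
$$

The derivative of $\Sigma(y)/y$ is $[2y+\ln(1-y)]/y^2$. Its maximum is therefore at $y_c$, where it equals $2\ln(G/G_c)$.

For $G>G_c$, the largest term in the sum is exponentially large. For $G<G_c$, set $y_0=\min\{1,1/(2G^2)\}$. The terms with $k\ge y_0N$ are exponentially small. For $k\le y_0N$, we have $s_k/s_{k-1}\le G^2k/N\le1/2$. The sum is then $1+G^2/N+O(N^{-2})$, which proves Eq. (23).

## Appendix D: The return probability under collective rotations

Label the levels by $n=m-m_T$ and embed them in $\ell^2(\mathbb Z)$. In the time units of Sec. IV B, the operators are

$$
c_1=S_w\equiv J_-/h,\qquad c_2=\sqrt{\kappa/(\gamma h^2)}\,(n+m_T),\qquad H=\tfrac12\big(zS_w^\dagger+z^*S_w\big),\quad|z(t)|\le K .
$$

Here $S_w|n+1\rangle=w_n|n\rangle$, with $w_n=0$ outside the physical ladder. For every integer $n$,

$$
|1-w_n|\le|1-w_n^2|\le\frac{|n|\,|n+2m_T+1|}{h^2}\le2\varepsilon n^2 . \tag{D1}
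$$

We compare the spin with a rotor. In the rotor, $S_w$ is replaced by the unweighted shift $S$, and $c_2$ by its scalar value at $n=0$. Both systems start in $|n=0\rangle$ and are driven by the same processes $z$, $\alpha_j$ and $Z_j$. We denote their unnormalized states by $\varphi$ and $\varphi'$.

*Comparison.* Let $Y=(1+n^2)^2$ and $X(t)=\mathbb E_0\langle\varphi'|Y|\varphi'\rangle$. This moment is finite because $S$ and $S^\dagger$ are bounded in the corresponding weighted norm. Neighbouring values of $Y$ differ by at most $CY^{3/4}$, so Hölder's inequality gives

$$
\dot X=\mathbb E_0\langle\varphi'|\,i[H',Y]+S^\dagger YS-Y\,|\varphi'\rangle\le C(1+K)X^{3/4} .
$$

Hence $X^{1/2}\le[1+C(1+K)t]^2$.

The operator in Eq. (3) is now

$$
i(H'-H)-\tfrac12\sum_n(1-w_n)^2|n+1\rangle\langle n+1|-\frac{\kappa}{2\gamma h^2}\,n^2 .
$$

By Eq. (D1) and Cauchy–Schwarz, its mean matrix element has modulus at most $C(1+K)\varepsilon X^{1/2}$. Integrating gives, for $t\ge1$,

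$$
\mathbb E_0\|\varphi-\varphi'\|^2=2-2\,{\rm Re}\,\mathbb E_0\langle\varphi'|\varphi\rangle\le C\xi t^3 . \tag{D2}
$$

*Solving the rotor.* In the Fourier representation $|n\rangle\mapsto e^{inx}$, all rotor operators act by multiplication, and $S=e^{-ix}$. Therefore

$$
\varphi'(x)=k(x)\,e^{-ia\cos(x-x_0)} .
$$

The quantities $a\ge0$ and $x_0$ depend on the record, and $k$ solves Eq. (2) with the Hamiltonian term removed. Applying Eq. (3) to the scalar equations at $x$ and $x'$ gives

$$
\mathbb E_0\big[k(x')^*k(x)\big]=\exp\big[t(e^{i(x'-x)}-1)\big].
$$

It follows that $k(x)=\sum_{n\ge0}k_ne^{-inx}$ with $\mathbb E_0|k_n|^2=e^{-t}t^n/n!$, whatever the monitoring scheme.

Let $\mathcal J_n$ be the Bessel functions. The return amplitude is $\sum_nk_n(-i)^ne^{-inx_0}\mathcal J_n(a)$. Introduce the weights $\omega_n=1+(n-t)^2/t$, for which $\mathbb E_0\sum_n\omega_n|k_n|^2=2$. Applying Cauchy–Schwarz on each trajectory gives

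$$
\mathbb E_0|\langle0|\varphi'\rangle|^2\le2\sup_{a\ge0}\sum_{n\ge0}\frac{\mathcal J_n(a)^2}{\omega_n} . \tag{D3}
$$

*Bessel estimate.* We use the standard relations [18]

$$
\sum_{n\in\mathbb Z}\mathcal J_n(a)^2e^{ins}=\mathcal J_0\big(2a\sin\tfrac s2\big),\qquad|\mathcal J_0(y)|\le|y|^{-1/2},\qquad|\mathcal J_n(a)|\le\frac{(a/2)^n}{n!}\quad(n\ge0).
$$

Let $t\ge1$, and suppose first that $a<t/4$. The terms with $n\le t/2$ contribute at most $4/t$, because $\omega_n\ge t/4$ and $\sum_n\mathcal J_n^2=1$. The remaining terms have $|\mathcal J_n(a)|\le(e/4)^n$, so their sum is exponentially small in $t$.

For $a\ge t/4$, extend the sum to all integers and insert $\omega_n^{-1}=\frac{\sqrt t}2\int_{\mathbb R}e^{-\sqrt t|s|+is(n-t)}ds$. This gives

$$
\sum_n\frac{\mathcal J_n(a)^2}{\omega_n}\le\frac{\sqrt t}{2\sqrt{2a}}\int_{\mathbb R}\frac{e^{-\sqrt t|s|}}{|\sin(s/2)|^{1/2}}\,ds\le\frac{Ct^{1/4}}{\sqrt a}\le Ct^{-1/4} .
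$$

Equation (D3) is thus at most $Ct^{-1/4}$. Combining it with Eq. (D2) by the triangle inequality proves Eq. (25).
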